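\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{prob}[theo]{Problem}

\title{A short construction of $r$-edge-connected $r$-graphs without $r-2$ pairwise disjoint perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomassen asked if $r-2$ pairwise disjoint perfect matchings can be found in each $r$-regular $r$-edge-connected graph of even order. Ma, Mattiolo, Steffen and Wolf [\emph{SIAM J. Discrete Math.}, 37 (2023), 1548--1565] gave counterexamples for all $r>2$ with $r\equiv 2 \pmod 4$, which completed the solution for even $r$. We give a simpler proof of their theorem, based on counting the edges of a $2$-factor on the two sides of $K_{r,r+2}$. The parity of $r$ plays no role in the argument. Thus one construction yields counterexamples for all even $r\geq 4$ and also for all odd $r\geq 7$.
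\end{abstract}

{\bf Keywords:} perfect matchings, $2$-factors, $r$-graphs, edge-connectivity, Petersen graph

\section{Introduction and motivation}

Graphs in this note are finite and loopless, and parallel edges are allowed. An $r$-regular graph is an \emph{$r$-graph} if at least $r$ edges leave each vertex set of odd cardinality. For $r\geq1$, an $r$-edge-connected $r$-regular graph is therefore an $r$-graph exactly when its order is even. Following \cite{MMSW}, we abbreviate ``set of $k$ pairwise disjoint perfect matchings'' to \emph{$k$-PDPM}, and we write $m(r)$ for the largest $k$ such that all $r$-edge-connected $r$-graphs have a $k$-PDPM.

\begin{prob}[Thomassen \cite{Thomassen}]\label{prob}
Let $r\geq3$. Does every $r$-edge-connected $r$-graph have an $(r-2)$-PDPM?
\end{prob}

For $r=3$ the answer is positive by Petersen's theorem, and Chen, Folz and Shan \cite{CFS} recently gave a positive answer under a density hypothesis. On the other hand, Rizzi \cite{Rizzi} showed that $m(4)=1$, and Mattiolo and Steffen \cite{MS} proved $m(r)\leq r-3$ for all positive multiples $r$ of $4$. The other even values were settled by the following theorem.

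\begin{theo}[Ma, Mattiolo, Steffen and Wolf \cite{MMSW}]\label{old}
Let $r>2$ and $r\equiv2\pmod 4$. Then $m(r)\leq r-3$.
\end{theo}

The constructions in \cite{MMSW,MS} rely on $2$-vertex-cuts, which cannot occur in an $r$-edge-connected $r$-graph when $r$ is odd \cite{MMSW}. For odd $r$, there are $(r-1)$-edge-connected $r$-graphs without an $(r-2)$-PDPM \cite{MS} (see \cite{MMSW2} for further bounds at lower edge-connectivity), but we know of no earlier $r$-edge-connected example.

The purpose of this note is to give a simpler proof of Theorem \ref{old}. With no additional step, it proves the following statement.

\begin{theo}\label{main}
Let $r\geq4$ and $r\neq5$. There is an $r$-edge-connected $r$-graph of order $28r+2$ that has no $(r-2)$-PDPM. In particular, $m(r)\leq r-3$.
\end{theo}

This leaves only the case $r=5$ of Problem \ref{prob}. A counterexample in that case would not be $5$-edge-colorable. The existence of a $5$-edge-connected $5$-graph with this weaker property was asked about in \cite{MMSW} and, to our knowledge, is still open.

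The idea of the proof is as follows. The edges missed by an $(r-2)$-PDPM of an $r$-regular graph form a $2$-factor $F$. We construct a graph $T_r$ with $r+2$ outgoing edges, at most two of which can belong to $F$. Then we substitute $T_r$ for each of the $r$ vertices on the smaller side of $K_{r,r+2}$. Now $F$ needs $2(r+2)$ edges at the larger side, while the smaller side can supply only $2r$.

Our starting point is the same as in the earlier work. Multiplying edges of the Petersen graph goes back to Meredith \cite{Meredith}, and the use of its six perfect matchings to Rizzi \cite{Rizzi}. For even $r$, the graph $P_r$ below is the one used in \cite{MMSW,MS}. Lemma \ref{conn} is a variant of a lemma in those papers, and Lemma \ref{unused} is a special case of \cite[Lemma 2.2]{MMSW2}. We prove both in full. A parity argument at a triangle also occurs in \cite{MMSW,MS}.

The simplification lies in what is built from $P_r$. The proof in \cite{MMSW} glues two Petersen pieces into a gadget that prescribes exactly how many edges of $F$ pass through each of its ends. It inserts such gadgets into a specially designed host graph, and it verifies the edge-connectivity by a separate analysis of the host and of two gluing operations. Our count needs only an upper bound on $F$, which single Petersen pieces already provide. The two-ended gadget, the special host and the two gluing operations are not needed.

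\section{Basic definitions and results}

For a graph $G$ and $X\subseteq V(G)$, the set of edges with exactly one end in $X$ is denoted by $\partial(X)$. We identify a subgraph with its vertex set in this notation, and a $2$-factor with its edge set. A graph is \emph{$r$-edge-connected} if $|\partial(X)|\geq r$ for each non-empty proper subset $X$ of its vertex set. The next facts are standard.

\begin{obs}\label{basic}
Let $G$ be a graph and $X,Y\subseteq V(G)$.\\
(i) If $|X|$ is odd, then each perfect matching of $G$ has an edge in $\partial(X)$.\\
(ii) Each $2$-factor of $G$ has an even number of edges in $\partial(X)$.\\
(iii) $|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\leq|\partial(X)|+|\partial(Y)|$.
\end{obs}

Let $P$ be the Petersen graph. It is cubic and $3$-connected, and its girth is $5$. The only other property we need is the following well-known one.

\begin{prop}[see \cite{Rizzi}]\label{six}
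The graph $P$ has exactly six perfect matchings $M_1,\dots,M_6$. For $i\neq j$, the set $M_i\cap M_j$ consists of a single edge $e_{ij}$, and $\{i,j\}\mapsto e_{ij}$ is a bijection from the $2$-element subsets of $\{1,\dots,6\}$ to $E(P)$.
\end{prop}

Fix a vertex $u$ of $P$. Each $M_i$ has exactly one edge at $u$, so we may choose the numbering such that the edges at $u$ are $e_{12}$, $e_{34}$ and $e_{56}$. Let $v$ be the other end of $e_{12}$.

\section{Proof of Theorem \ref{main}}

Write $r=2t+s$ with $s\in\{0,1\}$. The hypothesis that $r\geq4$ and $r\neq5$ says precisely that
\[
t\geq s+2.
\]
(For Theorem \ref{old} alone, one may put $s=0$ throughout.)

\subsection{The graph $P_r$}

Let $P_r$ arise from $P$ by adding $n_i$ copies of $M_i$ for each $i$, where
\[
(n_1,\dots,n_6)=\Big(\Big\lfloor\frac t2\Big\rfloor,\ \Big\lfloor\frac{t-1}2\Big\rfloor,\ \Big\lfloor\frac{t-1}2\Big\rfloor,\ \Big\lfloor\frac{t-2}2\Big\rfloor,\ s,\ 0\Big).
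\]
These numbers add up to $(t-1)+(t-2)+s=r-3$, so $P_r$ is $r$-regular. The edge $e_{ij}$ has multiplicity $n_i+n_j+1$ in $P_r$. Since $t\geq s+2$, we have $n_1\geq n_2\geq n_i$ for all $i\geq3$. Hence $uv=e_{12}$ has multiplicity $t$, and no edge has larger multiplicity.

\begin{lem}\label{conn}
The graph $P_r$ is $r$-edge-connected.
\end{lem}

\begin{proof}
It is enough to consider sets $X$ with $1\leq|X|\leq5$. If $|X|\leq4$, then $X$ induces a forest in $P$, and so $|\partial(X)|\geq r|X|-2t(|X|-1)\geq r$. If $|X|=5$, then $\partial(X)$ contains at least three edges of $P$ and at least one edge from each of the $r-3$ added matchings.
\end{proof}

\begin{lem}\label{unused}
An $(r-2)$-PDPM of $P_r$ misses at most one of the $t$ edges between $u$ and $v$.
\end{lem}

\begin{proof}
Let $k_i$ be the number of its members that are copies of $M_i$. Then it uses exactly $k_i+k_j$ copies of $e_{ij}$. Suppose that it misses two copies of $e_{12}$. As it misses only two edges at $u$, it uses all copies of $e_{34}$ and of $e_{56}$, that is,
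\[
k_3+k_4=n_3+n_4+1\qquad\text{and}\qquad k_5+k_6=n_5+n_6+1.
\]
So $k_i>n_i$ and $k_j>n_j$ for some $i\in\{3,4\}$ and $j\in\{5,6\}$. Then at least $n_i+n_j+2$ copies of $e_{ij}$ are used, but there are only $n_i+n_j+1$.
\end{proof}

\subsection{The graph $T_r$}

A \emph{block} is a copy of $P_r-u$ in which the $r$ edges to $u$ are kept as half-edges. It is connected, it has nine vertices, and $t$ of its half-edges are at the copy of $v$.

Take three blocks $B_1,B_2,B_3$, and let $v_i$ be the copy of $v$ in $B_i$. Reserve $t$ half-edges at $v_1$, $t$ half-edges at $v_2$, and $s+2\leq t$ half-edges at $v_3$. This leaves $t+s$, $t+s$ and $2t-2$ half-edges in $B_1$, $B_2$ and $B_3$, respectively. Pair these up in any way so as to form $s+1$ edges between $B_1$ and $B_2$, and $t-1$ edges between $B_3$ and each of $B_1$ and $B_2$. The result is $T_r$, see Figure~\ref{fig}. It is connected, it has $27$ vertices, and it has $2t+s+2=r+2$ half-edges, each of them at $v_1$, $v_2$ or $v_3$.

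\begin{figure}[htbp]
\centering
\begin{tikzpicture}[blk/.style={draw,circle,minimum size=1.3cm}]
\node[blk] (b1) at (-3.2,1.6) {$B_1$};
\node[blk] (b2) at (3.2,1.6) {$B_2$};
\node[blk] (b3) at (0,0) {$B_3$};
\draw[very thick] (b1) -- node[above] {$s+1$} (b2);
\draw[very thick] (b1) -- node[below left] {$t-1$} (b3);
\draw[very thick] (b2) -- node[below right] {$t-1$} (b3);
\fill (b1.south) circle (2.2pt) node[below left] {$v_1$};
\fill (b2.south) circle (2.2pt) node[below right] {$v_2$};
\fill (b3.south) circle (2.2pt) node[below left] {$v_3$};
\draw[very thick,dashed] (b1.south) -- (-3.2,-1.5) node[below] {$t$};
\draw[very thick,dashed] (b2.south) -- (3.2,-1.5) node[below] {$t$};
\draw[very thick,dashed] (b3.south) -- (0,-1.5) node[below] {$s+2$};
\end{tikzpicture}
\caption{The graph $T_r$. The labels are numbers of edges (solid) and of half-edges (dashed).}
\label{fig}
\end{figure}

\begin{lem}\label{T}
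Let $G$ be an $r$-regular graph containing $T_r$, where the $r+2$ half-edges of $T_r$ are completed to the edges of $\partial(T_r)$.\\
(i) Every non-empty set $X\subseteq V(T_r)$ satisfies $|\partial(X)|\geq r$.\\
(ii) If $F$ is the $2$-factor of edges missed by an $(r-2)$-PDPM of $G$, then $|F\cap\partial(T_r)|\leq2$.
\end{lem}

\begin{proof}
Both parts use the fact that identifying all vertices outside a block $B_i$ to a single vertex $u$, and deleting loops, turns $G$ into $P_r$.

$(i)$. By Lemma \ref{conn}, the statement holds for subsets of a block. Suppose that $X$ is an inclusion-minimal counterexample. If $X$ meets a block $B$ without containing it, then $|\partial(B\setminus X)|\geq r=|\partial(B)|$, and Observation \ref{basic}$(iii)$ gives $|\partial(X\setminus B)|\leq|\partial(X)|<r$. Since $X$ is not a subset of $B$, the set $X\setminus B$ is a smaller counterexample. Hence $X$ is a union of two or three blocks. Two blocks are joined by at most $t-1$ edges, so in the first case $|\partial(X)|\geq 2r-2(t-1)>r$. In the second case $|\partial(X)|=r+2$. Both cases are contradictory.

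$(ii)$. Suppose that $F$ contains two edges of $\partial(T_r)$ at the same vertex $v_i$. Then at most $r-2$ edges of $\partial(B_i)$ remain for the $r-2$ matchings. Each matching needs at least one of them, because $B_i$ has odd order, so each has exactly one. After the identification above, the matchings therefore form an $(r-2)$-PDPM of $P_r$ that misses two edges between $u$ and $v$. This contradicts Lemma \ref{unused}.

Thus $F$ has at most one edge of $\partial(T_r)$ at each of $v_1,v_2,v_3$, and $|F\cap\partial(T_r)|\leq3$. By Observation \ref{basic}$(ii)$, this number is even.
\end{proof}

\subsection{The graph $G_r$}

Take $r$ disjoint copies of $T_r$ and a set $A$ of $r+2$ new vertices. For each copy, attach its $r+2$ half-edges to the $r+2$ vertices of $A$, one to each. Call the resulting graph $G_r$. It is $r$-regular, and its order is $27r+(r+2)=28r+2$, which is even.

\begin{theo}\label{G}
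The graph $G_r$ is $r$-edge-connected and has no $(r-2)$-PDPM.
\end{theo}

\begin{proof}
Let $X$ be a non-empty proper subset of $V(G_r)$. Any two vertices of $A$ are joined by $r$ edge-disjoint paths, one through each copy of $T_r$. So $|\partial(X)|\geq r$ if $X$ separates two vertices of $A$. Otherwise, passing to the complement if necessary, we may assume that $X\cap A=\emptyset$. Then $X$ meets some copy $T$ of $T_r$. All edges leaving $T$ end in $A$, so $\partial(X\cap T)\subseteq\partial(X)$, and Lemma \ref{T}$(i)$ gives $|\partial(X)|\geq r$.

Now suppose that $G_r$ has an $(r-2)$-PDPM, and let $F$ be the $2$-factor of missed edges. As $A$ is independent, $|F\cap\partial(A)|=2(r+2)$. But every edge of $\partial(A)$ leaves one of the $r$ copies of $T_r$, so $|F\cap\partial(A)|\leq2r$ by Lemma \ref{T}$(ii)$, a contradiction.
\end{proof}

This proves Theorem \ref{main}, and with it Theorem \ref{old}.

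\end{document}
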